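\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\Hk}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Chiral fermions with a Feshbach resonance of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the integrable model in which two species of linearly dispersing fermions convert into a bosonic molecule. Prem and Gurarie solved its zero temperature Bethe Ansatz equations for vanishing and for infinite coupling $g$. They reported phase transitions at weak coupling and left one velocity regime unsolved. For co-propagating atoms and a faster molecule, we solve these equations in closed form at every $g$ and find that the transition is the limit of an analytic crossover. We then treat the unsolved regime, where the atoms counter-propagate and the molecular velocity lies between theirs. Its ground state is unique and stable at every $g$. For a static molecule it is a Luttinger liquid whose parameter runs from one to infinity with the detuning. For a moving molecule we obtain all Fermi points and the compressibility at weak coupling or large cut-off. The same calculation shows that the compressibility jump reported for the quasi-condensate is absent.
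\end{abstract}

\maketitle

\section{Introduction}

Near a narrow Feshbach resonance, the molecules in a cold Fermi gas cannot be traded for a contact interaction. In one dimension this has a price. The contact model is exactly solvable~\cite{GY}, while the two-channel model with quadratic dispersion is not~\cite{G06} and has been studied by bosonization~\cite{SR}. Integrability returns when all dispersions are linear, in the quantum three wave interaction (Q3WI) model
\begin{equation}
\hat H=\int dx\Big[-i\sum_{i=1,2}v_i\,\hat a_i^\dagger\partial_x\hat a_i+\hat b^\dagger(\nu-iu\partial_x)\hat b+g\big(\hat b\,\hat a_1^\dagger\hat a_2^\dagger+{\rm h.c.}\big)\Big].
\end{equation}
Here $\hat a_i$ are fermionic atoms with nonzero velocities $v_1>v_2$, and $\hat b$ is a bosonic molecule with velocity $u$ and detuning $\nu$.

Wadati and Ohkuma constructed the Bethe states~\cite{WO}, and Ohkuma derived the thermodynamic equations~\cite{O85}. For $u=(v_1+v_2)/2$, Beals, Sattinger and Williams constructed a Dirac sea with its excitations and proved convexity of the free energy~\cite{BSW}. A bosonic relative of the model was solved in Ref.~\cite{G09}.

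Our starting point is the work of Prem and Gurarie~\cite{PG}, who distinguished case A, $u>v_1>v_2$, from case B, $v_1>u>v_2$. In both cases they found jumps of the compressibility as $g\to0$. They left open the behavior at finite $g$, the nature of these transitions, and the part of case B with $v_1>0>v_2$, where their ansatz gave negative compressibilities. That regime includes ordinary pairing between opposite Fermi points.

\paragraph*{\bf Summary of main results:}
We work with the zero temperature equations and the cut-off $\Lambda$ of Ref.~\cite{PG}.

For $u>v_1>v_2>0$, the main example of that paper, we give the solution in closed form for all $g$ as $\Lambda\to\infty$. The dressed charge matrix is a rotation by an angle $0<\theta<\pi/4$, determined by
\begin{equation}\label{main}
\operatorname{artanh}(\sin2\theta)-\frac1{\sin2\theta}=\frac{\pi(v_1-v_2)}{g^2}\,\alpha,\qquad
\alpha=(u-v_1)k_1^f+(u-v_2)k_2^f+\nu ,
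\end{equation}
where $k_i^f$ are the Fermi momenta. The two phases of Ref.~\cite{PG} are the limits $\theta\to0$ and $\theta\to\pi/4$. For $g>0$ no singularity separates them.

Throughout case B we show that the equations have a unique solution, which is the ground state and has non-negative compressibility. For $u=0$ we remove the cut-off by renormalizing $\nu$ and obtain the Luttinger parameter as a series that converges for every $g$. For $u\neq0$ we solve the limit $g^2/\Lambda\to0$, in which the Fermi points are fixed by a cubic equation. With counter-propagating atoms there is a Lifshitz transition. With co-propagating atoms the jump found in Ref.~\cite{PG} is absent even as $g\to0$.

Sections~\ref{tba} and~\ref{overlap} contain the general tools. Section~\ref{caseA} solves the crossover in case A, and Secs.~\ref{static} and~\ref{moving} treat case B. The longer derivations are in the Appendices.

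\section{Thermodynamics of the Q3WI}\label{tba}

Define
\begin{equation}
a=v_1-u,\qquad b=u-v_2,\qquad c=\frac{g^2}{2(v_1-v_2)},\qquad \varsigma=\sgn a ,
\end{equation}
so that $b>0$, while $\varsigma=-1$ in case A and $\varsigma=+1$ in case B. We place both species on one rapidity axis, $x=ak_1-\nu/2$ and $x=bk_2+\nu/2$. The cut-off $k_i\sgn v_i\ge-\Lambda$ restricts species $i$ to a half-line $J_i$. The functions $f_i(x)=h_i-v_ik_i$, with $h_i$ the chemical potentials, have slopes $-A_i$, where $A_1=v_1/a$ and $A_2=v_2/b$.

Let $P$ denote convolution with $P(x)=c/[\pi(x^2+c^2)]$, whose Fourier transform is $e^{-c|k|}$. The equations of Ref.~\cite{PG} for the excitation spectra $\epsilon_i$ and the vacancy densities $\sigma_i$ per unit rapidity become
\begin{align}
\epsilon_1&=-f_1-P\phi_2, & \epsilon_2&=-f_2-\varsigma P\phi_1, & \phi_i&=\one_{J_i}(-\epsilon_i)_+,\label{eps}\\
\sigma_1&=n_1+\varsigma P\one_{F_2}\sigma_2, & \sigma_2&=n_2+P\one_{F_1}\sigma_1, & F_i&=\{\phi_i>0\}.\label{sig}
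\end{align}
Here $z_+=\max(z,0)$, $n_1=1/(2\pi|a|)$ and $n_2=1/(2\pi b)$. The sets $F_i$ are the Fermi seas, and the particle densities are $D_i=\int_{F_i}\sigma_i$. Below, $j$ always denotes the species other than $i$.

These equations describe real rapidities. In case B there are no others, by the standard argument~\cite{KBI}. The Bethe equation for a root $x$ is $e^{ikL}\prod_{x'}(x-x'-ic)/(x-x'+ic)=1$, with the product over the other species. For a root of largest positive imaginary part the left side would have modulus below one, and negative imaginary parts are excluded likewise. This argument fails in case A. There our results, like those of Ref.~\cite{PG}, concern the real-rapidity states.

\subsubsection*{Existence, uniqueness and stability}

We seek bounded $\phi_i$. They have compact support, because $f_i\to-\infty$ at the open end of $J_i$. On functions supported in a given bounded interval, $P$ has supremum norm less than one. Bounded, compactly supported functions with $0\le\Delta_i\le P\Delta_j$ must therefore vanish. Applied to the absolute difference of two solutions, this proves uniqueness for all velocities.

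In case B, Eq.~\eqref{eps} reads $\phi=\mathcal T\phi$ with the order-preserving map $(\mathcal T\phi)_i=\one_{J_i}(f_i+P\phi_j)_+$. The same argument, applied to positive parts of differences, gives a comparison principle for bounded non-negative $\phi^\pm$:
\begin{equation}\label{comp}
\phi^-\le\mathcal T\phi^-,\quad \phi^+\ge\mathcal T\phi^+\quad\Longrightarrow\quad\phi^-\le\phi\le\phi^+ .
\end{equation}

Parity combined with exchange of the species lets us take $u\ge0$ in case B. If $v_2<0$, then $J_1=[\ell,\infty)$ and $J_2=(-\infty,\ell']$, and $\mathcal T$ is a contraction with ratio $\frac12+\frac1\pi\arctan[(\ell'-\ell)/c]$. If $v_2>0$, both $J_i$ lie in some half-line $x\ge\ell_0$. On it the positive function $\Psi={\rm Re}\,(x-\ell_0+i)^{-1/2}$ strictly exceeds $P\Psi={\rm Re}\,(x-\ell_0+i+ic)^{-1/2}$. A large multiple of $\Psi$ then bounds the increasing iterates $\mathcal T^m0$. In both situations the iteration converges to the solution.

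To see that this is the ground state, take any occupied densities $0\le\varrho_i\le n_i+P\varrho_j$ on $J_i$. Since $f_i\le\phi_i-P\phi_j$ there,
\begin{equation}
\sum_i\int f_i\varrho_i\le\sum_i\int\phi_i(\varrho_i-P\varrho_j)\le\sum_i n_i\int\phi_i ,
\end{equation}
with equality for $\varrho_i=\one_{F_i}\sigma_i$. The left side is minus the grand potential per unit length. Its maximum is a supremum of linear functions of $(h_1,h_2)$ and hence convex. The compressibility is thus never negative in case B.

\subsubsection*{Compressibility}

Suppose that the Fermi points, the zeros of $\epsilon_i$ in $J_i$, are simple and not at a cut-off. Regard their positions $x_F$ as parameters, which makes Eq.~\eqref{eps} linear. The derivative of $\epsilon_i$ with respect to such a parameter is proportional to $\epsilon(x_F)=0$. The conditions $\epsilon(x_F)=0$ therefore have a diagonal Jacobian with nonzero entries $\epsilon'(x_F)$. By the implicit function theorem and uniqueness, the $D_i$ are analytic in $h_1,h_2$.

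The dressed charges $Z^{(m)}_i=-\partial\epsilon_i/\partial h_m$ obey
\begin{equation}\label{Z}
Z_1^{(m)}=\delta_{1m}+P\one_{F_2}Z_2^{(m)},\qquad Z_2^{(m)}=\delta_{2m}+\varsigma P\one_{F_1}Z_1^{(m)},
\end{equation}
whose kernel is the transpose of that in Eq.~\eqref{sig}. A change $dh_m$ moves a Fermi point outward by $dx=Z^{(m)}dh_m/|\epsilon'|$, and this adds $Z^{(l)}\sigma\,dx$ to $D_l$. We arrive at the standard formula
\begin{equation}\label{kappa}
\kappa_{lm}=\frac{\partial D_l}{\partial h_m}=\sum_F\frac{Z^{(l)}(x_F)Z^{(m)}(x_F)}{2\pi|V_F|},\qquad |V_F|=\frac{|\epsilon'(x_F)|}{2\pi\sigma(x_F)} ,
\end{equation}
in which $V_F$ are the Fermi velocities.

\section{Overlapping Fermi seas}\label{overlap}

In the next two sections each sea runs from one Fermi point to its cut-off, and the two seas point in opposite directions along $x$. Let $w$ be the length of their overlap, which is negative if they are separated. Let $t$ be the rapidity measured inward from the Fermi point, so that sea $i$ is $0<t\le T_i$ with $T_i$ of order $\Lambda$. The seas are coupled by the operator
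\begin{equation}
(\Hk_T\varphi)(t)=\int_0^T P(t+t'-w)\varphi(t')\,dt',\qquad \Hk=\Hk_\infty .
\end{equation}
On bounded functions of $t\ge0$, its norm is $\|\Hk\|=\frac12+\frac1\pi\arctan(w/c)<1$.

Set $p_i=-d\epsilon_i/dt$ and $B_i=|A_i|$. Differentiating Eq.~\eqref{eps} and using $\epsilon_i(0)=0$ gives
\begin{align}\label{slope}
p_1&=B_1-\Hk_{T_2}p_2+P(t+T_2-w)\int_0^{T_2}p_2,\nonumber\\
p_2&=B_2-\varsigma\Hk_{T_1}p_1+\varsigma P(t+T_1-w)\int_0^{T_1}p_1 .
\end{align}
For $t\ge0$, the last terms and $\Hk-\Hk_{T_i}$ have norm $O(1/\Lambda)$. Up to errors of that order, we may drop the former and set $T_i=\infty$. The same holds for $\sigma_i$ and $Z_i^{(m)}$.

Conversely, integrating a solution of Eq.~\eqref{slope} gives a solution of Eq.~\eqref{eps}, with $h_i$ read off at $t=0$, provided that $\epsilon_i<0$ for $t>0$ and $\epsilon_i>0$ for $t<0$. We verify these signs for large $\Lambda$ in App.~\ref{signs}. Uniqueness then justifies the assumed shape of the seas.

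\section{Exact crossover at any coupling (case A)}\label{caseA}

Let $u>v_1>v_2>0$, and take $\Lambda\to\infty$ at fixed Fermi momenta. Since $a<0$, the seas point in opposite directions, and $w$ equals the parameter $\alpha$ of Eq.~\eqref{main}. Equations~\eqref{sig}, \eqref{Z} and \eqref{slope} reduce to the single complex equation
\begin{equation}\label{omega}
\omega=1+i\Hk\omega ,
\end{equation}
through
\begin{equation}\label{dress}
\sigma_1+i\sigma_2=(n_1+in_2)\omega,\qquad p_1+ip_2=(B_1+iB_2)\omega,\qquad Z_1^{(m)}-iZ_2^{(m)}=(\delta_{1m}-i\delta_{2m})\omega .
\end{equation}

Equation~\eqref{omega} has the kernel of a Marchenko equation for the Zakharov--Shabat problem~\cite{ZS}. To solve it, define $\tau>0$ and a potential well $W$ by
\begin{equation}\label{tau}
\alpha=\frac{2c}\pi(\tau-\coth\tau),\qquad W(y)=\frac{\cosh y}{\sinh\tau}-y .
\end{equation}
The first relation determines $\tau$ as an analytic, increasing function of $\alpha\in\mathbb R$. The minimum of $W$ is at $y=\tau$. In App.~\ref{solution} we prove that
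\begin{equation}\label{sol}
\omega(t)=\frac1{\pi\sqrt{2\sinh\tau}}\int_{W(y)<E}\frac{\cosh\frac y2+i\sinh\frac y2}{\sqrt{E-W(y)}}\,dy,\qquad E=W(\tau)+\frac{\pi t}c .
\end{equation}
With Eq.~\eqref{dress}, this gives the densities and spectra throughout both seas.

As $t\to0$ the well is harmonic, with $W''(\tau)=\coth\tau$, and so
\begin{equation}
\omega(0)=\frac{\cosh\frac\tau2+i\sinh\frac\tau2}{\sqrt{\cosh\tau}}=e^{i\theta},\qquad \sin2\theta=\tanh\tau .
\end{equation}
Together with Eq.~\eqref{tau}, this is Eq.~\eqref{main}. The charges $(Z^{(1)},Z^{(2)})$ equal $(\cos\theta,\sin\theta)$ at the first Fermi point and $(-\sin\theta,\cos\theta)$ at the second. Equation~\eqref{kappa} now yields
\begin{equation}
V_1=\frac{v_1b-v_2|a|\tan\theta}{b-|a|\tan\theta},\qquad V_2=\frac{v_2|a|+v_1b\tan\theta}{|a|+b\tan\theta},
\end{equation}
\begin{equation}\label{kapA}
\kappa^{-1}=2\pi\begin{pmatrix}V_1\cos^2\theta+V_2\sin^2\theta&(V_1-V_2)\sin\theta\cos\theta\\(V_1-V_2)\sin\theta\cos\theta&V_1\sin^2\theta+V_2\cos^2\theta\end{pmatrix}.
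\end{equation}
Since $b>|a|$ and $\tan\theta<1$, this matrix is positive and analytic in $\alpha$ for every $g>0$.

We can also express $\tau$ through the densities. The transition of Ref.~\cite{PG} is controlled by $\beta=2\pi|a|D_1+2\pi bD_2+\nu$. By Eq.~\eqref{dress}, moving either Fermi point gives $d\beta=(\cos2\theta+\lambda\sin2\theta)\,d\alpha$, where $\lambda=\frac12(b/|a|-|a|/b)>0$. Using $d\alpha=(2c/\pi)\coth^2\tau\,d\tau$, we find
\begin{equation}
\beta-\beta_0=\frac{2c}{\pi}\Big(\lambda\ln\sinh\tau-\frac1{\sinh\tau}\Big).
\end{equation}
The constant $\beta_0$ absorbs the cut-off and does not depend on the densities. The right side increases analytically through all real values. The transition is thus rounded over a range of $\beta$ of order $g^2/(v_1-v_2)$.

Three limits check these formulas.
\begin{itemize}
\item For $g\to0$ with $\alpha<0$, we have $\theta\to0$ and $\kappa^{-1}\to2\pi\,{\rm diag}(v_1,v_2)$.
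\item For $g\to0$ with $\alpha>0$, we have $\theta\to\pi/4$ and $V_1\to u$. The diagonal entries of $\kappa^{-1}$ tend to $2\pi(u^2-v_1v_2)/(2u-v_1-v_2)$ and the off-diagonal ones to $2\pi(u-v_1)(u-v_2)/(2u-v_1-v_2)$. This and the previous limit are the two matrices of Ref.~\cite{PG}.
\item For $\alpha\to-\infty$ at fixed $g$, we have $(\kappa^{-1})_{12}\simeq g^2/|\alpha|$. This is the second-order interaction through a virtual molecule.
\end{itemize}

\section{Counter-propagating atoms and a static molecule (case B)}\label{static}

We turn to the regime left open in Ref.~\cite{PG}, beginning with $u=0$ and $v_1>0>v_2$. The seas again point in opposite directions, now with $B_1=B_2=1$ and $\varsigma=1$. The special case $v_1=-v_2$ belongs to the setting in which Ref.~\cite{BSW} constructed a Dirac sea. Our aim is the equation of state as a function of the detuning.

Everything is expressed through two geometrically convergent series,
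\begin{equation}
\xi=\sum_{m\ge0}\Hk^m1,\qquad \zeta=\sum_{m\ge0}(-\Hk)^m1 .
\end{equation}
Namely, $p_i=\zeta$, $Z_i^{(i)}=(\xi+\zeta)/2$, $Z_i^{(j)}=(\xi-\zeta)/2$, and $\sigma_i=n_1Z_i^{(1)}+n_2Z_i^{(2)}$.

Differentiating $\xi=1+\Hk\xi$ gives $(1+\Hk)\xi'=-\xi(0)P(t-w)$. We integrate this against $\zeta$ and use the symmetry of $\Hk$ and $\xi(\infty)=1$. The result is $1-\xi(0)=-\xi(0)[1-\zeta(0)]$, or $\xi(0)\zeta(0)=1$. The Fermi points are therefore described by a single Luttinger parameter $K=\xi(0)^2$, as in the Bose gas~\cite{Haldane}. Equation~\eqref{kappa} gives
\begin{equation}
\frac2{|V_i|}=\frac{K+1}{|v_i|}+\frac{K-1}{|v_j|},\qquad
\kappa^{-1}=\frac{\pi}{2K}\Big(|V_1|\,\mathbf e_1\mathbf e_1^T+|V_2|\,\mathbf e_2\mathbf e_2^T\Big),
\end{equation}
where $\mathbf e_1=(1+K,1-K)^T$ and $\mathbf e_2=(1-K,1+K)^T$. For $v_1=-v_2=v$, the sound velocity is $v/K$.

The chemical potentials follow from Eq.~\eqref{eps} at $t=0$:
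\begin{equation}
h_1+h_2-\nu=w-\sum_i\int_0^{T_i}P(t-w)\phi_i(t)\,dt .
\end{equation}
At large $t$ we have $\phi_i=t+O(\ln t)+O(t/\Lambda)$, so each integral equals $(c/\pi)\ln T_i$ plus a convergent term. Hence
\begin{equation}
\mu=\frac{h_1+h_2-\nu}2+\frac c\pi\ln\frac{\sqrt{v_1|v_2|}\,\Lambda}c
\end{equation}
has a finite limit $\mu(w)$, and the divergence can be absorbed into $\nu$. Raising both $h_i$ by $d\mu$ moves each Fermi point outward by $\xi(0)\,d\mu/\zeta(0)$, which gives
\begin{equation}\label{dw}
\frac{dw}{d\mu}=2K .
\end{equation}

Each term $(\Hk^m1)(0)$ is the integral of a positive kernel over the seas. It grows when we hold the first Fermi point fixed and enlarge the second sea. Thus $K$ increases with $w$. As $w\to-\infty$, the first term of the series gives $K-1\simeq2c/(\pi|w|)$. As $w\to\infty$, we show in App.~\ref{small} that $K\simeq\pi w/(2c)$. By Eq.~\eqref{dw}, $\mu$ then covers the whole real line, with
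\begin{equation}
K-1\simeq\frac{c}{\pi|\mu|}\quad(\mu/c\to-\infty),\qquad \ln K\simeq\frac{\pi\mu}c\quad(\mu/c\to+\infty).
\end{equation}
At every $g$, lowering the detuning takes the gas from free fermions to a quasi-condensate with no phase transition.

\section{Quasi-condensates with a moving molecule (case B)}\label{moving}

Now let $u>0$, with either sign of $v_2$. We take $c\to0$ while the other parameters are fixed or converge. The equations are unchanged when $x,\epsilon_i,c,h_i,\nu,\Lambda$ are rescaled together, so this also covers $\Lambda\to\infty$ at any fixed $g$.

Write $J_1\cap J_2=[\ell,\ell']$, where $\ell<\ell'$ and $\ell'=\infty$ if $v_2>0$. Set
\begin{equation}
f=f_1+f_2,\qquad d=\frac{f_2-f_1}2,\qquad A_\pm=A_1\pm A_2,\qquad n_\pm=\frac{n_1\pm n_2}2 ,
\end{equation}
and note that $A_+=4\pi un_+>0$. A quasi-condensate forms when $f(\ell)>0$, which we assume. For $f(\ell)<0$ the free seas do not overlap and the limit is the free gas.

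Define
\begin{equation}\label{Phi}
R=\min\Big\{\frac{2f(\ell)}{3A_+},\frac{\ell'-\ell}2\Big\},\quad s=x-\ell-R,\quad\gamma=\frac{f(\ell+R)}2,\quad
\Phi=\Big(\gamma-\frac{A_+s}4\Big)\sqrt{(R^2-s^2)_+}\,.
\end{equation}
As $c\to0$, the operator $(1-P)/c$ tends to $|\partial|$, the Fourier multiplier $|k|$. The Hilbert transforms of $\sqrt{R^2-s^2}$ and $s\sqrt{R^2-s^2}$ show that $U=|\partial|\Phi-f/2$ vanishes for $|s|<R$, while
\begin{equation}\label{U}
U=\sgn(s)\,\frac{A_+(2s^2-R^2)/4-\gamma s}{\sqrt{s^2-R^2}},\qquad |s|>R .
\end{equation}
In App.~\ref{small} we prove the uniform limits
\begin{equation}\label{lim}
c\,\phi_i\to\Phi,\qquad c\,\sigma_i\to n_+\sqrt{(R^2-s^2)_+}\,.
\end{equation}
We also prove that, for $|s|>R$, species $i$ occupies the part of $J_i$ where $e_i<0$, and that there
\begin{equation}\label{tail}
\epsilon_{1,2}\to e_{1,2}=U\pm d,\qquad \sigma_{1,2}\to\frac{n_+|s|}{\sqrt{s^2-R^2}}\pm n_- .
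\end{equation}
Reference~\cite{PG} used the free spectrum and density in this outer region. The kernel there is indeed $O(g^2)$, but it acts on a condensate of density $O(g^{-2})$, so the correction is of order one.

We now list the Fermi points. We exclude the borderline parameters at which the two cut-offs coincide, the two entries in the definition of $R$ are equal, or a zero of $e_i$ is multiple or lies at a cut-off.

\subsubsection*{Fermi points and compressibility}

Suppose first that $R=2f(\ell)/(3A_+)$. Then $\gamma=A_+R/4$, and $\Phi$ vanishes as $(R-s)^{3/2}$ at its right edge. We call this edge soft, and we call an edge at a cut-off hard. Let $\delta$ be the value of $d$ at the soft edge. Substituting $s=R(1+r^2)/(1-r^2)$ gives $U=A_+R|r|(3+r^2)/[4(1-r^2)]$. The conditions $e_1=0$ (for $r<0$) and $e_2=0$ (for $r>0$) become one cubic equation,
\begin{equation}\label{cubic}
G(r)\equiv\frac{r\,(A_+r^2-4A_-r+3A_+)}{4(1-r^2)}=\frac\delta R .
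\end{equation}
We call a real root admissible if its rapidity lies in the half-line $J_i$ of its species, or if $r=0$.

For small $c$ there is exactly one Fermi point for each admissible root, and one more at the soft edge (App.~\ref{points}). All of them are simple. The edge point belongs to species 1 if $\delta>0$ and to species 2 if $\delta<0$, and its velocity tends to $3u/4$. By Eq.~\eqref{tail}, the other velocities tend to
\begin{equation}\label{V}
V(r)=\frac{A_+(3+6r^2-r^4)-8A_-r}{4\big[(1-r)^2/a+(1+r)^2/b\big]} .
\end{equation}
The numerator equals $4(1-r^2)^2G'(r)$, and $V(-1)=v_1$, $V(0)=3u/4$, $V(1)=v_2$. In App.~\ref{points} we also show that
\begin{equation}\label{kapB}
\kappa^{-1}\to\frac{2\pi}{\sum_r|V(r)|^{-1}}\begin{pmatrix}1&-1\\-1&1\end{pmatrix},
\end{equation}
where the sum runs over admissible roots. To count the roots we use the identity
\begin{equation}\label{id}
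3+6r^2-r^4-8r=(1-r)^3(3+r).
\end{equation}

\subsubsection*{Counter-propagating atoms}

Here $A_->A_+$, and roots with $r<-1$ are not admissible. By Eq.~\eqref{id}, $G$ decreases from $+\infty$ to $-\infty$ on $r>1$, so exactly one root lies there. On $(-1,0)$, $G$ increases from $-\infty$ to zero. On $(0,1)$, it reaches a positive maximum $\delta_c/R$ and then falls to $-\infty$. This gives three regimes.
\begin{itemize}
\item For $\delta<0$, species 1 extends beyond the condensate, and the sea of species 2 has a gap that begins at the soft edge.
\item For $0<\delta<\delta_c$, species 1 ends at the soft edge, and the gap in the second sea is detached from the condensate.
\item For $\delta>\delta_c$, the gap has closed and each sea is a single interval.
\end{itemize}
Any part of the second sea beyond $\ell'$ is cut off. If the gap closes inside $J_2$, the number of Fermi points drops from four to two near $\delta_c$. This Lifshitz transition persists at small nonzero $g$. The limit~\eqref{kapB} vanishes as $\sqrt{\delta_c-\delta}$ and then jumps to a finite value.

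Suppose next that $R=(\ell'-\ell)/2$, so that $\gamma>A_+R/4$ and both edges are hard. Then $U$ acquires the extra term $-(\gamma-A_+R/4)|s|/\sqrt{s^2-R^2}$, which increases with $|s|$. Thus $e_1$ increases from $-\infty$ to $\infty$ on $s>R$, and $e_2$ decreases from $\infty$ to $-\infty$ on $s<-R$. Each species has one Fermi point. Equation~\eqref{kappa} applies with Eq.~\eqref{tail} and $2Z_i^{(i)},\,2Z_i^{(j)}\to|s|/\sqrt{s^2-R^2}\pm1$.

As an example, let $\Lambda\to\infty$ at fixed $g$, $h_i$ and $\nu$. If $a>3b$, both edges are hard. If $a<3b$, then $R\simeq2a\Lambda/3$ and $\delta/R\to A_-/4$. The cubic becomes $[(r+1)/(r-1)]^3=A_1/|A_2|$, which has one real root, and
\begin{equation}
k_1^f\simeq\frac\Lambda3,\qquad k_2^f\simeq-\frac{a\Lambda}{3b}\Big(1+z+\frac1z\Big),\qquad z=\Big(\frac{v_1b}{|v_2|a}\Big)^{1/3}.
\end{equation}

\subsubsection*{Co-propagating atoms}

Here $|A_-|<A_+$, and Eq.~\eqref{id} shows that $G$ increases from $-\infty$ to $\infty$ on $(-1,1)$. One root therefore passes through $r=0$ as $\delta$ changes sign. At that point the Fermi rapidities of the two species cross, which is the condition $\alpha=0$. Reference~\cite{PG} found there a jump of the coefficient in Eq.~\eqref{kapB} from $2\pi v_1$ to $2\pi v_2$.

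We find instead that Eq.~\eqref{kapB} is smooth at $\delta=0$. Moreover, the Fermi points remain simple, so the equation of state is analytic across the crossing for all sufficiently small $c>0$. If $4A_-^2<3A_+^2$, as in the example plotted in Ref.~\cite{PG}, then $r=0$ is the only real root at $\delta=0$. For $\Lambda\to\infty$ at fixed Fermi momenta, the coefficient is then $3\pi u/2$ for both signs of $\alpha$.

\section{Conclusions}

The weak coupling singularities of the Q3WI model that we have examined are of three kinds. For $u>v_1>v_2>0$, the jump of the compressibility exists only in the limit $g\to0$, and Eqs.~\eqref{main} and~\eqref{kapA} give its exact rounding. In the co-propagating quasi-condensate, the jump disappears once the tails of the condensate are included. In the counter-propagating quasi-condensate, the Fermi sea changes its topology, and this survives at nonzero coupling.

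Some questions remain. We have not treated the other orderings of the velocities in case A at finite $g$, or the role of complex rapidities there. In case B with $u\ne0$ and $g^2$ comparable to the cut-off scale, we have a convergent iteration but no explicit solution. Finally, for $u\neq0$ the condensate is anchored at the cut-off, so numbers such as $3u/4$ belong to the regularization of Ref.~\cite{PG}.

\appendix

\section{Solution of the half-line equation}\label{solution}

The form of Eq.~\eqref{sol} was suggested by the classical treatment of a capacitor edge with Abel transforms and conformal maps; see Ref.~\cite{FLM} for the related Love--Lieb equations. We verify it directly.

Choose units with $c=\pi$, and write $\psi(y)=\cosh\frac y2+i\sinh\frac y2$, $\mathcal N=(2\sinh\tau)^{-1/2}$ and $E_0=W(\tau)=-\alpha/2$. Then $E=t+E_0$, and the kernel of $\Hk$ is
\begin{equation}
\frac1{2\pi i}\Big[\frac1{E+E'-i\pi}-\frac1{E+E'+i\pi}\Big].
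\end{equation}
On the real axis, $|\psi/W'|\le C(W-E_0)^{-1/2}$, as one sees from the behavior at $y=\tau$ and at infinity. Using $W$ as the integration variable then shows that the function~\eqref{sol} is bounded. We may therefore exchange the integrals in $\Hk\omega$. Since $\int_W^\infty dE'/[(E'+Y)\sqrt{E'-W}]=\pi(W+Y)^{-1/2}$, with the principal root, we obtain for every real $E$
\begin{equation}
i\Hk\omega=\frac{\mathcal N}{2\pi}\int_{-\infty}^{\infty}\psi(y)\Big[(E+W-i\pi)^{-1/2}-(E+W+i\pi)^{-1/2}\Big]dy .
\end{equation}
The symmetries $W(-y\mp i\pi)=-W(y)\pm i\pi$ and $\psi(-y\mp i\pi)=\pm\psi(y)$ turn this into
\begin{equation}\label{lines}
i\Hk\omega=\frac{\mathcal N}{2\pi}\lim_{X\to\infty}\sum_\pm\int_{-X\pm i\pi}^{X\pm i\pi}\frac{\psi(y)\,dy}{\sqrt{E-W(y)}} .
\end{equation}

We now move both contours to the real axis. For $y=y_1+iy_2$ with $0<|y_2|<\pi$, $W$ is real only on the curve $\Gamma$ given by $\sinh y_1=y_2\sinh\tau/\sin y_2$. On $\Gamma$ we have $y_1>\tau$ and
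\begin{equation}
W=y_2\cot y_2\coth y_1-y_1<\coth\tau-\tau=E_0 .
\end{equation}
For $E>E_0$ the integrand is therefore analytic in both open half-strips. On the real axis its two boundary values add where $W<E$ and cancel where $W>E$. They contribute exactly $\omega$ to Eq.~\eqref{lines}.

On the four vertical sides the integrand is bounded and tends to constants. On the upper right side, for instance, $(E-W)^{-1/2}\simeq ie^{-y/2}/\mathcal N$ and $\psi\simeq(1+i)e^{y/2}/2$. Each right side gives $-\pi(1+i)/(2\mathcal N)$, and each left side gives $-\pi(1-i)/(2\mathcal N)$. Together they contribute $-1$. Hence $i\Hk\omega=\omega-1$, and this bounded solution is unique because $\|\Hk\|<1$.

We also need $\omega=\omega_1+i\omega_2$ for $t<0$, where it is defined by Eq.~\eqref{omega}. Now $E<E_0$, and the real-axis terms cancel completely. The root has a cut along the part $\Gamma_E$ of $\Gamma$ on which $W>E$, and its discontinuity gives
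\begin{equation}
\omega=\frac{\mathcal N}{i\pi}\int_{\Gamma_E}\frac{\psi\,dy}{\sqrt{W-E}},
\end{equation}
with $\Gamma_E$ oriented upward. By reflection symmetry, the terms $\cosh\frac y2$ and $\sinh\frac y2$ give $\omega_1$ and $\omega_2$. Thus $\omega_1-\omega_2=(2\mathcal N/\pi)\int d\rho/\sqrt{W-E}$, taken over the upper half of $\Gamma_E$, where $\rho=2e^{-y_1/2}\sin(y_2/2)\ge0$. Along this arc $W$ decreases, since $W'$ has no zero in the open half-strip. Integrating over $E$ and then by parts, we find
\begin{equation}\label{pos}
\int_t^0(\omega_1-\omega_2)\,dt'=\frac{2\mathcal N}\pi\int\frac{\rho\,|dW|}{\sqrt{W-E}}\ge0,\qquad t<0 .
\end{equation}

\section{Signs of the excitation spectra}\label{signs}

Here $c$ and $w$ are fixed and $\Lambda$ is large.

\emph{Case A.} We have $B_1>B_2$ and $n_1>n_2$. For $t\ge0$, Eq.~\eqref{sol} gives $\omega_1>|\omega_2|$, and so $\omega_2=\Hk\omega_1>0$. Since $\omega_1\to1$ at infinity, $\omega_1$ has a positive lower bound. By Eq.~\eqref{dress}, so do $p_i$ and $\sigma_i$. Hence $\epsilon_i<0$ and $\sigma_i>0$ in the seas.

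For $t<0$, dropping the positive last term in Eq.~\eqref{slope} gives
\begin{equation}
p_1\ge B_1(\omega_1-\omega_2)+(B_1-B_2)\,\omega_2-O(1/\Lambda).
\end{equation}
The function $\omega_2=\Hk\omega_1$ has a positive lower bound on $t<0$. With Eq.~\eqref{pos}, this shows that $\epsilon_1(t)=\int_t^0p_1>0$.

For the second species, Eq.~\eqref{eps} gives $\epsilon_2(t)\ge B_2|t|-(\Hk_{T_1}\phi_1)(0)$. This is positive for $|t|>C\ln\Lambda$. For smaller $|t|$, Eq.~\eqref{slope} gives $p_2\ge B_2-O(1/\Lambda)>0$. Thus $\epsilon_2>0$ for all $t<0$.

\emph{Case B with $u=0$.} The terms $\Hk^m1$ decrease with $m$, so $1-\|\Hk\|\le\zeta\le1$ on $t\ge0$. Hence $\epsilon_i<0$ in the seas. For $t<0$, Eq.~\eqref{slope} gives $p_i\ge1-\Hk1-(C/\Lambda)\Hk_{T_j}1$. Integrating,
\begin{equation}
\epsilon_i(t)\ge C'\ln(1+|t|/c)-\frac C\Lambda\min(|t|,T_j),\qquad C'>0 .
\end{equation}
By concavity of the logarithm, this is positive for all $t<0$ once $\Lambda$ is large.

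\section{The limit of small $c$}\label{small}

The function $\Phi$ solves an obstacle problem for $|\partial|$, of the type studied in Ref.~\cite{Sil}: on $(\ell,\ell')$ one has $\Phi\ge0$, $U\ge0$ and $\Phi U=0$. We use it to build upper and lower bounds. If $\Psi$ is smooth with compact support and $\varphi$ is bounded and uniformly continuous, then
\begin{equation}\label{basic}
(1-P)\Psi/c\to|\partial|\Psi,\qquad P\varphi\to\varphi\qquad\text{uniformly.}
\end{equation}
To mollify will mean to convolve with an even, smooth probability density of radius at most $\eta$. This commutes with $|\partial|$ and preserves linear functions.

\subsubsection*{Excitation spectra}

Fix a small $\eta>0$. Form the profile~\eqref{Phi} for the function $f\pm4\eta$ and the interval $[\ell\mp2\eta,\ell'\pm2\eta]$, and mollify it to get $\Psi^\pm$. Put $U^\pm=|\partial|\Psi^\pm-f/2$. Then $U^+\ge2\eta$ within distance $\eta$ of $[\ell,\ell']$. The function~\eqref{U} tends to $0$ or $-\infty$ at an edge, so a narrow enough mollifier also gives $U^-\le-\eta$ on the support of $\Psi^-$.

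For the upper bound, take continuous $0\le\chi_i^+\le1$, equal to one near $J_i$ and zero beyond distance $\eta$ from it. Set
\begin{equation}
\phi_i^+=\Psi^+/c+\varphi_i^+,\qquad \varphi^+_{1,2}=\chi^+_{1,2}\,(\eta-U^+\mp d)_+ .
\end{equation}
By Eq.~\eqref{basic}, $\phi_1^+-P\phi_2^+-f_1\to U^++d+\varphi_1^+-\varphi_2^+$. Near $J_1$ this limit is at least $\eta$. That is immediate where $\varphi_2^+=0$, and elsewhere the limit is at least $2U^+-\eta$. The second species is symmetric, so $\phi^+\ge\mathcal T\phi^+$ for small $c$. The supports of $\varphi_1^+$ and $\varphi_2^+$ are disjoint, since a common point would have both $U^+\le\eta$ and $U^+\ge2\eta$.

For the lower bound, choose a continuous $\tilde U\ge U^-+\eta$ that vanishes on the support of $\Psi^-$ and equals $U^-+\eta$ beyond distance $\eta$ from it. Take continuous $0\le\chi_i^-\le1$, supported in the interior of $J_i$ and equal to one at distance $\eta$ or more from its end. Set
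\begin{equation}
\phi_i^-=\Psi^-/c+\varphi_i^-,\qquad\varphi^-_{1,2}=\chi^-_{1,2}\,(-\tilde U\mp d)_+ .
\end{equation}
Now $\phi_1^--P\phi_2^--f_1\to U^-+d+\varphi_1^--\varphi_2^-$. This limit equals $U^-\le-\eta$ on the support of $\Psi^-$. It is at most $U^--\tilde U\le-\eta$ wherever $\varphi_1^->0$. So $\phi^-\le\mathcal T\phi^-$ for small $c$.

These inequalities are strict and survive small changes of the parameters. We apply Eq.~\eqref{comp} and let $c\to0$, then $\eta\to0$. This proves that $c\phi_i\to\Phi$ uniformly, with uniformly bounded supports.

Consider a point of $J_i$ with $|s|>R$. If $e_i>0$ there, then $\phi_i^+=0$ nearby for small $\eta$, and the upper bound gives $\epsilon_i\ge\eta/2$. If $e_i\le0$, then either the point lies outside $J_j$, or $e_j=2U-e_i>0$. In both cases $\phi_j$ vanishes nearby. Only the tail of the kernel then enters $P\phi_j$, which converges with all derivatives to $\pi^{-1}\int\Phi(x')(x-x')^{-2}dx'=-|\partial|\Phi$. Thus $\epsilon_i\to e_i$ with all derivatives near that point.

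\subsubsection*{Densities}

Let $\xi_i=Z_i^{(1)}+Z_i^{(2)}$ and $\zeta_i=Z_i^{(1)}-Z_i^{(2)}$, so that $\sigma_i=n_+\xi_i+n_-\zeta_i$. The Neumann series for $\zeta_i$ alternates with decreasing terms, so $|\zeta_i|\le1$. We claim that
\begin{equation}\label{semi}
c\,\xi_i\to\sqrt{(R^2-s^2)_+}\quad\text{uniformly},
\end{equation}
which is the analogue of the semicircle law of the Bose gas~\cite{LL}. The bounds above supply the two facts we need. For each $\eta$ and small $c$, the set $F_1\cap F_2$ contains $|s|\le R-\eta$. Also $F_i\subset S_i$, where the $S_i$ are closed, do not depend on $c$, and meet only in $|s|\le R+\eta$.

Let $\Sigma^\pm$ be the mollification of $(1\pm\eta)\sqrt{((R\pm2\eta)^2-s^2)_+}$. Since $|\partial|\Sigma^-\le1-\eta$, the function $\Sigma^-/c$ is a subsolution of $\xi_i=1+P\one_{F_j}\xi_j$. Next define $\varphi=1+\eta-|\partial|\Sigma^+$ on $S_1$, and the negative of this expression on $S_2$. Both vanish on $S_1\cap S_2$, so $\varphi$ has a bounded, uniformly continuous extension. By Eq.~\eqref{basic}, the pair $\Sigma^+/c+(\pm\varphi)_+$ is a supersolution. Positivity of the Neumann series now gives Eq.~\eqref{semi} on the seas, and the equation for $\xi_i$ extends it to all $x$.

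At an outer point of $F_i$ the other sea is a finite distance away. There $\zeta_{1,2}\to\pm1$, and $\xi_i\to1-|\partial|\sqrt{(R^2-s^2)_+}=|s|/\sqrt{s^2-R^2}$. This completes the proof of Eqs.~\eqref{lim} and~\eqref{tail}.

\subsubsection*{Luttinger parameter for $u=0$}

The proof of Eq.~\eqref{semi} also applies to the two half-lines of Sec.~\ref{static}, with $R=w/2$. Consider
\begin{equation}
M(w)=\int_0^\infty(\xi+\zeta-2)\,dt=\int_0^\infty(\Hk^21)(\xi+\zeta)\,dt .
\end{equation}
As $c\to0$ at fixed $w>0$, we have $\Hk^21\to1$ on $(0,w)$ and $\int\Hk^21=\int(\Hk1)^2\to w$. Hence $\Hk^21\to\one_{(0,w)}$ in $L^1$. By Eq.~\eqref{semi} and scaling, $M\simeq\pi w^2/(8c)$ for $w/c\to\infty$.

On the other hand, $\partial_w\xi=-(1-\Hk)^{-1}\xi'$, so $\int\partial_w\xi=-\int\xi\xi'=(K-1)/2$. In the same way $\int\partial_w\zeta=(K^{-1}-1)/2$. Thus $2M'=K+K^{-1}-2$, which increases with $w$. Since $M$ is convex, its asymptotic form may be differentiated, and $K\simeq\pi w/(2c)$.

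\section{Fermi points and compressibility of the quasi-condensate}\label{points}

Appendix~\ref{small} accounts for all Fermi points away from the edges. At a hard edge, $\Phi$ vanishes as a square root. Within distance $\eta$ of such an edge, $P\phi_j\ge C\eta^{-1/2}$ for small $c$, so there is no Fermi point nearby. The same estimate shows that $\xi_i\to\infty$ at a hard edge. It remains to study the soft edge, which we denote by $x_e$.

\subsubsection*{Derivatives inside the condensate}

The function $q_i=\phi_i-P\phi_j$ equals $f_i$ on $F_i$ and is non-positive elsewhere. Since $\int(q_1+q_2)=0$, both $q_i$ are bounded in $L^1$ uniformly in $c$. Iteration gives $\phi_1=q_1+Pq_2+P^2q_1+\cdots$.

Split $q_i=\chi f_i+(1-\chi)q_i$, where $\chi$ is smooth, supported in $|s|<R$, and equal to one near the point considered. The first part gives a bounded contribution to $c\phi_1''$, because $ck^2/(1-e^{-c|k|})\le|k|+ck^2$. So does the second, because the kernels $P^m$ satisfy
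\begin{equation}
c\sum_{m\ge1}|(P^m)''(x)|\le\frac{2c}\pi\sum_{m\ge1}(x^2+m^2c^2)^{-3/2}\le\frac2{\pi x^2}.
\end{equation}
It follows that $c\phi_i'\to\Phi'$ locally uniformly in $|s|<R$.

\subsubsection*{The soft edge}

For a real constant $v$, put $\Theta_i=\epsilon_i'-2\pi v\sigma_i$. Then
\begin{equation}\label{Theta}
\Theta_i(x)=A_i-2\pi vn_i+\int P(x-x')\,dm_j(x'),\qquad dm_j=-d\phi_j-2\pi v\one_{F_j}\sigma_j\,dx' ,
\end{equation}
and $dm_j=\one_{F_j}\Theta_j\,dx'$ near $x_e$. Inside the condensate, $c\Theta_j$ converges locally uniformly to
\begin{equation}
\Theta=-\Phi'-2\pi vn_+\sqrt{R^2-s^2}\simeq\frac{A_+}{2u}\Big(\frac{3u}4-v\Big)\sqrt{2R(R-s)}\qquad(s\to R).
\end{equation}

Let $v<3u/4$, take $\eta$ small, and consider $x$ in the window $|x-x_e|\le\eta$. We split the integral in Eq.~\eqref{Theta} according to the distance of $x'$ from $x_e$.

For distances between $\eta$ and $2\eta$, we have $dm_j\ge0$ at small $c$. On the left this follows from $\Theta>0$. On the right, either $F_j$ is absent or $\epsilon_j'/(2\pi\sigma_j)$ converges to $V(r)$, which is close to $3u/4$.

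For distances above $2\eta$, integration by parts and Eq.~\eqref{lim} show that the contribution converges, uniformly in the window, to
\begin{equation}
\frac1\pi\int_\ell^{x_e-2\eta}\frac{\Theta(x')\,dx'}{(x-x')^2}\ge C\eta^{-1/2}-C',\qquad C>0 .
\end{equation}

For small $\eta$, Eq.~\eqref{Theta} is therefore an equation on the window with a positive source and a positive kernel of norm less than one. Hence $\Theta_i>0$ in the window. For $v>3u/4$ all signs are reversed, and $\Theta_i<0$.

Taking $v=0$ shows that each $\epsilon_i$ is strictly increasing in the window. It is negative at the left end, so it has one simple zero if $e_i(x_e+\eta)>0$ and none if $e_i(x_e+\eta)<0$. Since $e_{1,2}(x_e)=\pm\delta$, and $U$ grows as a square root, the number $N_e$ of such zeros is one for $\delta\ne0$ and two for $\delta=0$. Letting $v$ approach $3u/4$ from both sides shows that their velocities tend to $3u/4$.

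\subsubsection*{Compressibility}

In the variables $(h_1\pm h_2)/2$ and $D_1\pm D_2$, Eq.~\eqref{kappa} becomes $X=\sum_F\mathbf z\mathbf z^T/(2\pi|V_F|)$ with $\mathbf z=(\xi_i,\zeta_i)^T$. We eliminate the unknown charges at the soft edge by a sum rule. Moving any end point of a sea outward by $dx$ changes $\int_{F_l}Z_l^{(m)}$ by $Z^{(l)}Z^{(m)}dx$. A rigid translation of both seas changes nothing. Therefore
\begin{equation}
\sum_{\rm right\ ends}\mathbf z\mathbf z^T=\sum_{\rm left\ ends}\mathbf z\mathbf z^T ,
\end{equation}
where end points at the cut-offs are included.

Replacing the edge velocities by $3u/4$ changes the positive quadratic form $X$ only by a factor $1+o(1)$. The sum rule then turns it into
\begin{equation}
\frac{2}{3\pi u}\,\mathbf z_h\mathbf z_h^T+Y,\qquad
Y=\frac2{3\pi u}\sum_{\rm outer\ ends}\pm\,\mathbf z\mathbf z^T+\sum_{{\rm outer}\ F}\frac{\mathbf z\mathbf z^T}{2\pi|V_F|}.
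\end{equation}
Here $\mathbf z_h$ belongs to the hard edge $\ell$, which is the left end of exactly one sea, and the plus sign refers to left ends.

The matrix $Y$ has a finite limit. There are as many left ends as right ends, so the outer signs add up to $N_e-1$. Since $\zeta_i^2\to1$ at outer points, $Y_{22}\to\sum_r1/(2\pi|V(r)|)$, with the root $r=0$ included when $N_e=2$. This sum is positive, because Sec.~\ref{moving} always gives an admissible root.

Finally, the first component of $\mathbf z_h$ diverges while the second stays bounded. Inverting the $2\times2$ matrix gives $X^{-1}\to{\rm diag}(0,1/\lim Y_{22})$. In the original variables this is Eq.~\eqref{kapB}.

\end{document}
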